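# A short proof of the dimension formula for the Aldous–Kendall random metric

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kendall's metric $T$ on $\mathbb R^d$ measures travel time along a Poisson process of lines whose speed limits follow a power law of exponent $\gamma>d$. Blanc proved that $(\mathbb R^d,T)$ has Hausdorff dimension $(\gamma-1)d/(\gamma-d)$, using a multiscale estimate of the probability that two points are connected quickly. We derive the formula directly from the definition of $T$, for all $d\ge2$ and $\gamma>d$, with one application of the Borel–Cantelli lemma for each inequality. Separately, we give a short proof of the quick connection estimate.

*MSC:* 60D05. *Keywords:* random metric, Poisson line process, Hausdorff dimension.

## Introduction and main results

Fix an integer $d\ge2$ and a real number $\gamma>d$. Throw lines in $\mathbb R^d$ according to a translation- and rotation-invariant Poisson process, each line carrying a speed limit $v$ with intensity $v^{-\gamma}\,\mathrm dv$. Let $T(x,y)$ be the least time needed to drive from $x$ to $y$ within the speed limits. This model was proposed by Aldous [1], and Kendall [7] showed that $T$ is a metric. Its dimension was conjectured by Kahn [6, Section 7] and computed by Blanc.

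**Theorem 1** (Blanc [3, Theorem 1]). *With probability one,*
$$\dim_H(\mathbb R^d,T)=a^*d,\qquad\text{where }a^*=\frac{\gamma-1}{\gamma-d}>1.$$

Later work treats geodesics and exceptional points [4, 2], but the proof in [3] is the only one we know of. It obtains the lower bound by the energy method, which requires $\mathbb E[T(x,y)^{-s}]<\infty$ for $x\neq y$ and all $s<a^*d$. Looking at the fastest road at a single scale gives this only when $\gamma\ge2d$. To cover all $\gamma>d$, Blanc controls the joint law of the fastest roads at all scales around two points [3, Lemma 2.1 and Proposition 2.2].

This difficulty comes from the rare points that lie close to fast roads, and a lower bound on the dimension is free to ignore them. Given $a<a^*$, delete at each small scale $t=3^{-n}$ the points within distance $t^a$ of a road of speed at least $t^{a-1}$. The expected deleted proportions are summable, so a set of positive Lebesgue measure survives. From a surviving point, one cannot travel farther than $t^a$ in time $t$. The surviving set therefore has dimension at least $ad$. Since only a union bound is used, correlations between scales or between points play no role.

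For $a>a^*$, the same computation shows that such roads pass everywhere and in nearly every direction. This gives the upper bound. The whole proof uses no earlier result about the model.

The two-point estimate is thus not needed for Theorem 1. It is of interest in itself, and it also has a short proof, which we include. Let $e$ be a unit vector.

**Theorem 2** (Blanc [3, Theorem 2]). *Put $\sigma=a^*(d+\gamma-2)$. The ratio $\mathbb P(T(0,e)\le t)/t^\sigma$ stays between two positive constants for $t\in{]0,1]}$.*

Several ingredients are borrowed. The exit bound (3) below appears in [6, Section 3] and [3, Section 1.2]. Joining two points by a binary tree of road segments is Kendall's idea [7, Section 3], made quantitative in [6, Theorem 3.1] and [3, Proposition 1.3]. We run this construction on a timetable fixed in advance, the middle-thirds Cantor set, so that there are no travel times to sum. Restricting to points with uniform local behaviour is a standard device in dimension theory, used for instance in [5] for the Liouville quantum gravity metric.

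**Organisation of the paper.** Section 1 defines the model, and Section 2 contains the entire proof of Theorem 1. Theorem 2 is proved in Section 3. Section 4 records two by-products.

## 1. The model

**The roads.** A *direction* is a one-dimensional subspace $u$ of $\mathbb R^d$. Let $\eta$ be the rotation-invariant probability measure on directions. Each affine line can be written uniquely as $\ell=w+u$, with $w\in u^\perp$. A *road* is a pair $(\ell,v)$ made of a line and a *speed* $v>0$. Let $\Pi$ be the Poisson process of roads with intensity
$$\nu=\frac{\gamma-1}{\upsilon_{d-1}}\;\eta(\mathrm du)\,\mathrm dw\;v^{-\gamma}\mathrm dv.$$
Here $\mathrm dw$ is Lebesgue measure on $u^\perp$, and $\upsilon_k$ is the volume of the unit ball of $\mathbb R^k$. We write $\overline B(x,r)$ for closed Euclidean balls and $\lambda$ for Lebesgue measure on $\mathbb R^d$.

Projecting onto $u^\perp$ gives two facts. First, the lines of direction $u$ that hit $\overline B(x,r)$ correspond to a ball of radius $r$ in $u^\perp$. Hence, for every Borel set $U$ of directions,
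$$\nu\{\text{roads of speed}\ge v\text{ with direction in }U\text{ that hit }\overline B(x,r)\}=\eta(U)\cdot r^{d-1}\cdot v^{-(\gamma-1)}.\tag{1}$$
Second, if $\ell$ makes an angle $\theta$ with $y-x$, the triangle inequality in $u^\perp$ yields
$$\big|\operatorname{dist}(y,\ell)-|x-y|\sin\theta\,\big|\le\operatorname{dist}(x,\ell).\tag{2}$$

**The metric.** Let $V(x)$ be the supremum of the speeds of the roads of $\Pi$ through $x$, with $V(x)=0$ if there is none. A *$\Pi$-path* of duration $\tau$ is an absolutely continuous map $\xi:[0,\tau]\to\mathbb R^d$ such that $|\dot\xi|\le V(\xi)$ almost everywhere. Then $T(x,y)$ is the infimum of the durations of the $\Pi$-paths from $x$ to $y$.

A path from $x$ stays in $\overline B(x,r)$ until it first reaches distance $r$ from $x$. This gives the *exit bound*: if no road of $\Pi$ of speed at least $v$ hits $\overline B(x,r)$, then
$$T(x,y)\ge r/v\qquad\text{whenever }|x-y|\ge r.\tag{3}$$

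## 2. Hausdorff dimension

### 2.1. Two comparisons with the Euclidean metric

Given $a>0$, define times, lengths and speeds by
$$t_n=3^{-n},\qquad r_n=t_n^{\,a},\qquad v_n=r_n/t_n\qquad(n\ge0).$$
By (1), the mean number of roads of speed at least $v_n$ that hit a given ball of radius $r_n$ is
$$m_n=r_n^{d-1}\cdot v_n^{-(\gamma-1)}=3^{\,n(\gamma-d)(a-a^*)}.$$
This sequence decays geometrically if $a<a^*$, and grows geometrically if $a>a^*$. Each regime gives one comparison.

**Proposition 2.1.** *Let $0<a<a^*$. Almost surely, there exist an integer $N$ and a Borel set $E$ with $\lambda(E)>0$ such that, for all $n\ge N$, $x\in E$ and $y\in\mathbb R^d$,*
$$T(x,y)<t_n\implies|x-y|<r_n.$$

**Proposition 2.2.** *Let $a>a^*$ and $R>0$. Almost surely, there exists an integer $N$ such that, for all $n\ge N$ and $x,y\in\overline B(0,R)$,*
$$|x-y|\le r_n\implies T(x,y)\le t_n.$$

*Proof of Theorem 1 from the two propositions.*

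**Upper bound.** Let $a>a^*$ and $R>0$. Split $\overline B(0,R)$ into $O(r_n^{-d})=O(t_n^{-ad})$ sets of Euclidean diameter at most $r_n$. By Proposition 2.2, they all have $T$-diameter at most $t_n$ when $n$ is large. Thus $\dim_H(\overline B(0,R),T)\le ad$. Taking the union over integers $R$ gives $\dim_H(\mathbb R^d,T)\le ad$ almost surely.

**Lower bound.** Let $0<a<a^*$, and take $N$ and $E$ from Proposition 2.1. A subset of $E$ of $T$-diameter $\delta<t_N$ lies in a closed Euclidean ball of radius $(3\delta)^a$. Indeed, apply the proposition with the $n$ such that $t_{n+1}\le\delta<t_n$, or with all $n\ge N$ if $\delta=0$. So any countable cover of $E$ by subsets of $T$-diameters $\delta_i<t_N$ satisfies
$$\upsilon_d\sum_i(3\delta_i)^{ad}\ge\lambda(E)>0.$$
Hence $\dim_H(\mathbb R^d,T)\ge\dim_H(E,T)\ge ad$ almost surely.

To conclude, let $a$ tend to $a^*$ along a sequence from each side. ∎

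### 2.2. Deleting the points near fast roads

*Proof of Proposition 2.1.* Let $D_n$ be the set of points within distance $r_n$ of a road of $\Pi$ of speed at least $v_n$. It is a countable union of closed tubes. By (1), we have $\mathbb P(x\in D_n)\le m_n$ for every $x$, and $\sum_n m_n<\infty$.

By the Borel–Cantelli lemma and Fubini's theorem, almost surely $\lambda$-almost every $x$ belongs to only finitely many $D_n$. In particular, for some $N$, the set
$$E=\mathbb R^d\setminus\bigcup_{n\ge N}D_n$$
has positive measure. If $x\in E$, $n\ge N$ and $|x-y|\ge r_n$, then (3) gives $T(x,y)\ge r_n/v_n=t_n$. ∎

### 2.3. Driving on a Cantor timetable

*Proof of Proposition 2.2.* Since $a>1$, we have $v_n\le1$, and the ratio $\rho=r_{n+1}/r_n=3^{-a}$ is less than $1/3$.

**Finding the roads.** Cover the space of directions by finitely many caps of positive $\eta$-measure and angular diameter at most $\rho/2$. For each $n$, cover $\overline B(0,R+1)$ by $O(r_n^{-d})$ balls of diameter $r_{n+1}/2$.

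Given a ball and a cap, count the roads of speed at least $3v_n$ that hit the ball and have their direction in the cap. By (1), this count is Poisson with mean at least $c\,m_n$, where $c>0$ does not depend on $n$. The probability that one of the counts at level $n$ vanishes is therefore $O(r_n^{-d}e^{-cm_n})$, which is summable. By the Borel–Cantelli lemma, almost surely there is an $N$ such that no count vanishes at any level $n\ge N$. For these $n$, the following holds.

> $(H_n)$ If $p,q\in\overline B(0,R+1)$ and $|p-q|\le r_n$, then some road of $\Pi$ of speed at least $3v_n$ passes within distance $r_{n+1}$ of both $p$ and $q$.

Indeed, choose a ball containing $p$ and a cap containing the direction of $q-p$ (any cap if $p=q$). A road counted for this pair passes within $r_{n+1}/2$ of $p$. By (2), it passes within $r_{n+1}/2+r_n\rho/2=r_{n+1}$ of $q$.

**Building the path.** Fix $n\ge N$ and $x,y\in\overline B(0,R)$ with $|x-y|\le r_n$. Let $C_n=[0,t_n]$, and obtain $C_{k+1}$ from $C_k$ by removing the open middle third of each interval. The intervals of $C_k$ have length $t_k$, and $C_\infty=\bigcap_kC_k$ has measure zero.

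We construct piecewise affine, $3$-Lipschitz paths $\xi_k:[0,t_n]\to\mathbb R^d$ from $x$ to $y$, for $k\ge n$, such that:

1. on each interval of $C_k$, the path $\xi_k$ is affine and joins two points of $\overline B(0,R+1-r_k)$ that are at most $r_k$ apart;
2. outside $C_k$, we have $|\dot\xi_k|\le V(\xi_k)$.

Let $\xi_n$ be the affine path from $x$ to $y$. Given $\xi_k$, set $\xi_{k+1}=\xi_k$ outside $C_k$. Consider an interval of $C_k$, on which $\xi_k$ goes from $p$ to $q$. Let $p',q'$ be the orthogonal projections of $p,q$ onto a road provided by $(H_k)$. On the three thirds of the interval, let $\xi_{k+1}$ move affinely from $p$ to $p'$, from $p'$ to $q'$, and from $q'$ to $q$.

The two outer pieces have length at most $r_{k+1}$. Since $2r_{k+1}\le r_k$, property 1 persists. The middle piece runs along the road at speed
$$\frac{|p'-q'|}{t_{k+1}}\le\frac{r_k}{t_{k+1}}=3v_k,$$
so property 2 persists. All three pieces have speed at most $3v_k\le3$, which completes the induction.

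The paths $\xi_k$ are $3$-Lipschitz, and $\xi_k(t)$ is eventually constant for each $t$ in the dense set $[0,t_n]\setminus C_\infty$. They therefore converge everywhere to a $3$-Lipschitz path $\xi$ from $x$ to $y$. This path agrees with $\xi_k$ on the open set $[0,t_n]\setminus C_k$, so $|\dot\xi|\le V(\xi)$ outside the null set $C_\infty$. Thus $\xi$ is a $\Pi$-path, and $T(x,y)\le t_n$. ∎

The proof of Theorem 1 is now complete.

## 3. Quick connection probability

We turn to Theorem 2. Its statement presupposes that $T(x,y)$ is a random variable, which is shown in [7, Section 3]. Below, $c$ and $C$ are positive constants that depend only on $d$ and $\gamma$ and may change from line to line.

**Rescaling.** Let $L=2^K$ with $K\ge0$ an integer, and put $x=0$, $y=Le$. The map $(\ell,v)\mapsto(L\ell,L^{1-1/a^*}v)$ preserves $\nu$ and multiplies travel times by $L^{1/a^*}$. So $T(x,y)$ has the law of $L^{1/a^*}T(0,e)$. By monotonicity in $t$, it suffices to prove that, for some constant $M$ and all $K$,
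$$\mathbb P(T(x,y)\le2M+1)\ge cL^{-(d+\gamma-2)}\qquad\text{and}\qquad\mathbb P(T(x,y)<1)\le CL^{-(d+\gamma-2)}.\tag{4}$$

**Roads through two balls.** For $0<r,s\le L$ we have, up to constant factors (compare [3, Lemma 1.1]),
$$\nu\{\text{roads of speed}\ge v\text{ that hit }\overline B(x,r)\text{ and }\overline B(y,s)\}\asymp(rs/L)^{d-1}\cdot v^{-(\gamma-1)}.\tag{5}$$
To see this, assume $r\le s$ and use (2). A line that hits both balls has $\sin\theta\le2s/L$. Conversely, a line that hits $\overline B(x,r/2)$ and has $\sin\theta\le s/(2L)$ hits both balls. Each of these two sets of directions has $\eta$-measure of order $(s/L)^{d-1}$, so (5) follows from (1).

*Proof of Theorem 2.*

**Lower bound.** This half is Blanc's argument [3, Proposition 2.1]. By Proposition 2.2 and the triangle inequality, $T$ is almost surely finite and continuous. Choose $M$ so that a given unit ball has $T$-diameter at most $M$ with probability at least $1/2$.

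Suppose that this happens for $\overline B(x,1)$ and for $\overline B(y,1)$, and that a road of speed at least $L$ hits both balls. Then $T(x,y)\le2M+1$. These three events are increasing, and increasing events of a Poisson process are positively correlated (the Harris–FKG inequality [8, Theorem 20.4]). By (5), their intersection has probability at least $\frac14\big(1-\exp[-cL^{-(d+\gamma-2)}]\big)$. This gives the first half of (4).

**Upper bound.** As in [6, proof of Theorem 5.1] and [3], we follow successively faster roads around the endpoints. Instead of summing over their possible configurations, we reveal them by increasing speed and track a single expectation.

Set $X_0=1$, and
$$X_{k+1}=\begin{cases}2^{k+1}&\text{if a road with speed in }[2^k,2^{k+1}[\text{ hits }\overline B(x,X_k),\\ X_k&\text{otherwise.}\end{cases}$$
Define $Y_k$ in the same way around $y$, and put $Z_k=(X_kY_k)^{d-1}$. By induction, $X_k\le2^k$ and
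$$\text{no road with speed in }[X_k,2^k[\text{ hits }\overline B(x,X_k).\tag{6}$$
The same holds around $y$.

Both radii are measurable with respect to the $\sigma$-algebra $\mathcal F_k$ generated by the roads of speed less than $2^k$, and the other roads are independent of $\mathcal F_k$. Let $A_k$ be the event that each of $\overline B(x,X_k)$ and $\overline B(y,Y_k)$ is hit by a road of speed at least $2^k$. On $A_k$, either one such road hits both balls, or each ball is hit by such a road that misses the other. The second case involves two disjoint sets of roads, hence two independent events. For $k\le K$, (5) and (1) therefore give
$$\mathbb P(A_k\mid\mathcal F_k)\le CZ_kL^{-(d-1)}2^{-k(\gamma-1)}+Z_k2^{-2k(\gamma-1)}\le CZ_k2^{-k(d+\gamma-2)}.\tag{7}$$

Now let $k<K$. Given $\mathcal F_k$, the radius $X_k$ changes at the next step with probability at most $X_k^{d-1}2^{-k(\gamma-1)}$, and likewise for $Y_k$. Distinguishing whether zero, one or two radii change, we get
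$$\begin{aligned}\mathbb E[Z_{k+1}\mid\mathcal F_k]&\le Z_k+2\cdot2^{(k+1)(d-1)}\,2^{-k(\gamma-1)}Z_k+2^{2(k+1)(d-1)}\,\mathbb P(A_k\mid\mathcal F_k)\\&\le\big(1+C2^{-k(\gamma-d)}\big)Z_k.\end{aligned}$$
Since $\gamma>d$, the product of these factors converges, and $\mathbb E[Z_K]\le C$.

Finally, suppose that $T(x,y)<1$. Since $X_K\le|x-y|$, the exit bound (3) forces a road of speed at least $X_K$ to hit $\overline B(x,X_K)$. By (6), its speed is at least $2^K$. The same holds around $y$, so $A_K$ occurs. Taking expectations in (7) with $k=K$ gives the second half of (4). ∎

## 4. Discussion

**Dimension of a fixed set.** The argument of Section 2 proves more than Theorem 1. For each deterministic Borel set $A\subset\mathbb R^d$, almost surely
$$\dim_H(A,T)=a^*\cdot\dim_H(A,|\cdot|).$$
The upper bound holds because Proposition 2.2 makes the identity locally $1/a$-Hölder from $|\cdot|$ to $T$, for each $a>a^*$. For the lower bound, let $0<s<\dim_H(A,|\cdot|)$. Frostman's lemma [9, Theorem 8.8] provides a probability measure $\mu$ on $A$ with $\sup_{x,r}r^{-s}\mu(\overline B(x,r))<\infty$. Replacing $\lambda$ by $\mu$ in Subsections 2.1 and 2.2 yields $\dim_H(A\cap E,T)\ge as$ for each $a<a^*$.

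**Volume of balls.** The proof of Proposition 2.1 applies to $\lambda$-almost every $x$, with $N$ depending on $x$. Combined with Proposition 2.2, it shows that almost surely, for $\lambda$-almost every $x$, the $T$-ball of centre $x$ and radius $t$ lies between two Euclidean balls of radii $t^{a^*+o(1)}$ as $t\to0^+$. This recovers the typical volume $t^{a^*d+o(1)}$ of [3, Theorem 3, item 1]. The upper bound on volumes that holds at all points, including points on roads, requires the separate covering argument of [3, Section 3.2], which we do not revisit.
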